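\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{App-Proof}[1]{\par\medskip\noindent\textbf{Proof of #1:} }{\hfill$\blacksquare$\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Part}[2]{\par\medskip\noindent\textbf{Part #1:} #2\ }

\begin{document}

\title{Data and Inequality: A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Why would a monopolist withhold data that cost nothing to supply? \citet{groh} shows that it does so when the elasticity of substitution between capital and labor is very low or very high, and he determines the consequences for factor prices. I give a simpler proof of all results of his baseline model, under the same assumptions. Equilibrium reduces to minimizing a convex function of one variable. A single formula for the seller's marginal profit at full coverage then handles both extremes, with no need to analyze limiting economies. The proof also yields an explicit threshold for complements and a sharper comparison of wages.

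\medskip\noindent
\textbf{Keywords:} value of information, factor prices, monopoly, convexity\\
\textbf{JEL Classification:} D21, D42, D81, E25
\end{abstract}

\section{Introduction}

Data allow a firm to learn how profitable it will be before it invests. The gains are divided among workers, capital owners, entrepreneurs, and whoever sells the data. \citet{groh} characterizes this division in an economy in which capital is chosen before labor. He shows that the spread of data raises the wage when the two factors are complements. He also shows that a monopolistic seller excludes some firms when the elasticity of substitution is close to zero or very large, and he proves these two cases by separate constructions. This raises two questions: Can one argument cover both extremes? And how little does one need to know about the equilibrium to make it?

I answer these questions by reproving his Propositions 1--3 and his Corollary 1 from first principles. The proof rests on three observations.

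First, fix the sum of the two factor prices and vary only their ratio. The equilibrium labor share then minimizes a weighted average of two convex functions, where the weight is the share of firms with data. The minimum value is a power of total income. Existence, uniqueness, and every monotonicity statement follow from this one problem.

Second, to show that the seller excludes some firms, it suffices to show that its profit is falling when the last firm is added. At that point, factor prices are known and do not depend on the elasticity of substitution. The seller's marginal profit has a closed form in terms of the choices of a single uninformed firm at these prices.

Third, an uninformed firm sometimes turns out to be so unprofitable that it hires little labor and loses at least half of its capital bill. This event signs the seller's marginal profit at both extremes. It also delivers the limit of the rental rate under strong complementarity.

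These observations replace most of the original argument. I need no planner's problem, no duality bound for alternative technologies, and no analysis of the Leontief and linear economies. The curvature calculation behind the wage comparison becomes a tangent-line inequality for a power function.

\medskip\noindent
\textbf{Related Literature:} The model and the results to be proved are due to \citet{groh}, whose proof is the only one I know of. I keep several of his ideas and prove them again where they are used. They are the ranking of factor intensities by Jensen's inequality, the construction of the equilibrium without data, and the accounting argument behind the case of intermediate elasticities and the corollary. My wage comparison is a two-sided version of an estimate that he obtains from H\"older's inequality. He also characterizes prices as minimizers. What I add is a normalization that makes the one-variable objective convex in the price and linear in the share of informed firms, the formula for marginal profit, and the bounds based on idle capital.

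Describing equilibrium factor prices through a minimization problem is standard in trade theory \citep{dixit}. The firm that chooses capital before and labor after uncertainty is resolved is studied by \citet{hartman}, and \citet{david} quantify the aggregate cost of choosing inputs with imperfect information.

Finally, a seller of information may gain from limiting its supply or quality because buyers affect one another. \citet{admati} show this for asset markets, and \citet{kastl} and \citet{bimpikis} for product markets. The formula below measures the corresponding effect in factor markets.

\section{Baseline Model}

\textit{Firms and production:} I use the model of \citet{groh}. A unit mass of firms rents capital at the rate $r$ and hires labor at the wage $w$ in competitive markets. Each factor is in fixed unit supply. Revenue is
\[
R=A\,G(K,N)^{\theta},\qquad G(K,N)=(aK^{\gamma}+bN^{\gamma})^{1/\gamma},
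\]
where $0<\theta<1$, $\gamma<1$, $a,b>0$ and $a+b=1$. The case $\gamma=0$ means $G=K^aN^b$. Write
\[
\sigma\equiv\frac1{1-\gamma},\qquad m\equiv\frac1{1-\theta},\qquad t\equiv\theta m=m-1 .
\]
Profitability $A\ge0$ is independent across firms, with a non-degenerate distribution function $F$ and $\E[A^m]<\infty$. Zero belongs to the support, that is, $F(u)>0$ for every $u>0$.

Multiplying $A$ by a constant multiplies all prices and incomes by that constant and leaves inputs unchanged. I therefore choose the unit of account so that $\E[A^m]=1$. This choice does not depend on $\sigma$. Let $\mu\equiv(\E[A])^m\in(0,1]$.

\textit{Data and timing:} A fraction $\lambda\in[0,1]$ of the firms is \emph{informed} (type $1$) and chooses $K_1(A)$ and $N_1(A)$ after seeing $A$. The others are \emph{uninformed} (type $0$). They commit to a capital stock $K_0$ before seeing $A$ and choose $N_0(A)$ afterwards. I call a firm's input choices its \emph{plan}. The highest expected value of $R-wN-rK$ that type $j$ can attain is $\pi_j(w,r)$.

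\textit{Equilibrium:} In equilibrium, plans are optimal and average demand for each factor equals one. A free input would be demanded without bound, so I consider only positive prices. Equilibrium values are written $w(\lambda)$, $r(\lambda)$ and $\pi_j(\lambda)$. Total income $Y(\lambda)$ is aggregate revenue, and the value of data is $D(\lambda)\equiv\pi_1(\lambda)-\pi_0(\lambda)$.

\section{Analysis: Exogenous Access to Data}

I start with factor prices. Lemma \ref{lem:eq} below shows that the equilibrium exists and is unique, with $w(1)=\theta b$ and $r(1)=\theta a$.

\begin{proposition}[Access and Factor Prices]\label{prop:prices}
\hfill
\begin{itemize}
\item For $\sigma\le1$, the function $w(\lambda)$ is strictly increasing. For $\sigma\ge1$, the function $r(\lambda)$ is strictly increasing.
\item For every $\lambda<1$, the difference $w(1)-w(\lambda)$ has the sign of $m-\sigma$.
\item As $\sigma\to0$, $r(0)\to\theta\,\E[A]$. Hence the limit of $r(0)$ is at most that of $r(1)$ exactly when $\E[A]\le a$.
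\end{itemize}
\end{proposition}

\noindent
This contains Proposition 1 of \citet{groh}. Before the normalization, the last condition reads $\E[A]\le a(\E[A^m])^{1/m}$. The second item is stronger than his statement, which compares only $\lambda=0$ with $\lambda=1$.

To see the idea, let $k_j(x)$, $n_j(x)$ and $y_j(x)$ be the expected capital, labor and revenue of type $j$ at the prices $(w,r)=(\theta x,\theta(1-x))$, where $0<x<1$. The slope of $y_j$ is proportional to $k_j-n_j$. Capital and labor are thus demanded in equal amounts exactly when $x$ solves
\begin{equation}\label{eq:min}
M(\lambda)\equiv\min_{0<x<1}\ \bigl\{\lambda y_1(x)+(1-\lambda)y_0(x)\bigr\}.
\end{equation}
The minimizer is labor's share of factor income, and $M=Y^m$. Raising $\lambda$ moves the minimizer in favor of the factor that informed firms use intensively. The same problem governs profits.

\begin{proposition}[Access and Profits]\label{prop:profits}
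\hfill\break
Aggregate profits rise strictly with $\lambda$. The value of data $D(\lambda)$ is positive, continuous, and strictly decreasing.
\end{proposition}

\noindent
Intuitively, $M$ is a minimum of increasing linear functions of $\lambda$, so it is increasing and concave. The value of data is the derivative of $Y=M^{1-\theta}$.

\section{Monopoly Provision of Data}

\subsection{Model}

A provider with no costs now announces a price $p\ge0$ for data. Firms decide whether to buy before learning $A$. The share $\hat\lambda(p)$ of buyers must be consistent with optimal purchase decisions: $D(\hat\lambda(p))\ge p$ if $\hat\lambda(p)>0$, and $D(\hat\lambda(p))\le p$ if $\hat\lambda(p)<1$. The provider maximizes $p\,\hat\lambda(p)$, and $\lambda^*$ denotes the resulting share of buyers in any equilibrium. Let $V(\lambda)\equiv\lambda D(\lambda)$.

\subsection{Analysis}

The next result contains Proposition 3 of \citet{groh}. Its first item and the explicit value of $\sigma_L$ are additions. Define
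\[
\delta\equiv\tfrac{\theta}{2}\min\{a,b\},\qquad
\sigma_L\equiv\theta ab\,\Bigl(\frac{\mu\,F(\delta\,\E[A])}{8}\Bigr)^{2}\in\bigl(0,\tfrac12\bigr).
\]

\begin{proposition}[Coverage under Monopoly]\label{prop:seller}
\hfill
\begin{itemize}
\item The share $\lambda^*$ maximizes $V$, and the left derivative of $V$ at one is
\begin{equation}\label{eq:slope}
V'(1)=D(1)\,\bigl[1-tD(1)\bigr]-\frac{\theta ab}{\sigma}\,\bigl[k_0(b)-n_0(b)\bigr]^2 .
\end{equation}
\item If $1\le\sigma\le m$, then $\lambda^*=1$.
\item If $\sigma<\sigma_L$, then $\lambda^*<1$. The same holds if $\sigma>\sigma_H$, for some $\sigma_H>m$.
\end{itemize}
\end{proposition}

\noindent
The first term in \eqref{eq:slope} is the gain from one more customer at a constant labor share. The second is the loss that arises because the labor share moves in the direction that suits uninformed firms. For small $\sigma$, the gap $k_0(b)-n_0(b)$ stays away from zero, so the loss is unbounded. For large $\sigma$, both terms vanish. After multiplication by $\sigma$, the gain is asymptotically at most $\theta\ln(1/b)$, while the loss converges to the larger number $\theta(1/b-1)$.

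I now compare monopoly with competitive provision, under which the price of data is zero.

\begin{corollary}[Monopoly and Factor Prices]\label{cor}
\hfill\break
Relative to competitive provision, monopoly strictly lowers $w$ and strictly raises $r$ when $\sigma<\sigma_L$. It strictly raises $w$ and strictly lowers $r$ when $\sigma>\sigma_H$. It changes neither price when $1\le\sigma\le m$.
\end{corollary}

\section{Extensions}

\textbf{Profitability bounded away from zero:} The support assumption enters only the third items of Propositions \ref{prop:prices} and \ref{prop:seller}, and through the latter the corollary. For the results on $\sigma<\sigma_L$, the proof uses only that $F(\delta\,\E[A])>0$. These results therefore also hold when profitability is bounded away from zero but sometimes falls to the fraction $\delta$ of its mean.

\medskip\noindent
\textbf{Costly provision:} If each customer costs the provider $c\ge0$, it maximizes $V(\lambda)-c\lambda$. The proof shows that $V'(1)<0$ for $\sigma<\sigma_L$ and for $\sigma>\sigma_H$, so the provider still excludes some firms in both cases. I do not revisit the models with noisy signals and elastic factor supplies in Groh's online appendix.

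\section{Conclusion}

The distributional effects of data found by \citet{groh} follow from a convex problem in the labor share and a few estimates for a single firm. Exclusion under strong complements and under strong substitutes has a common source: the last customer moves relative factor prices enough to cost the provider more than that customer pays. The argument is local, so it does not say how many firms are excluded.

\appendix
\section*{Proofs}

Three lemmas come first. The first collects standard facts about the firm, the second solves for the equilibrium, and the third concerns idle capital. At prices $(w,r)$, let
\[
z\equiv\frac{br}{aw}\qquad\text{and}\qquad q\equiv\frac{N_0(A)}{K_0}.
\]
I use repeatedly that $G\le aK+bN\le\max\{K,N\}$, where the first inequality is strict unless $K=N$.

\begin{lemma}\label{lem:firm}
Let $w,r>0$.
\begin{itemize}
\item[(a)] Each type has a unique optimal plan. Moreover, $K_0>0$ and $N_0(A)$ is strictly increasing. Expected factor payments are $\theta$ times expected revenue. Multiplying both prices by $P$ multiplies inputs by $P^{-m}$, and revenue and profit by $P^{-t}$.
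\item[(b)] The function $\pi_j$ is strictly convex and continuously differentiable, with gradient $-(\E[N_j],\E[K_j])$. Moreover, $\pi_1>\pi_0$.
\item[(c)] $N_1(A)=z^{\sigma}K_1(A)$ and $\E[q^{1/\sigma}]=z$.
\end{itemize}
\end{lemma}

\begin{App-Proof}{Lemma \ref{lem:firm}}
For $A>0$, revenue is strictly concave on $(0,\infty)^2$, with marginal revenues
\begin{equation}\label{eq:mr}
R_N=\theta bA\,N^{-1/\sigma}G^{\theta-\gamma},\qquad R_K=\frac ab\Bigl(\frac NK\Bigr)^{1/\sigma}R_N .
\end{equation}
Each falls from $\infty$ to $0$ in its own input when the other input is positive. Hiring nobody is an option, so the best choice of labor for any given $K$ satisfies
\begin{equation}\label{eq:bill}
wN\le R\le A\max\{K,N\}^{\theta}.
\end{equation}
Hence $N\le\max\{K,(A/w)^m\}$ and $R\le AK^\theta+w^{-t}A^m$. These bounds make all expectations finite, justify dominated convergence, and bound the optimal $K$ locally uniformly in prices. Optimal plans therefore exist.

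(a) When $A=0$, no labor is hired and an informed firm rents no capital. All other input choices are positive: small equal inputs yield a positive profit, and the marginal revenue of a missing input is infinite whenever the other input is used. Strict concavity gives uniqueness. The optimal plan is characterized by $R_N=w$ for $A>0$, together with $R_K=r$ for an informed firm with $A>0$ and $\E[R_K]=r$ for an uninformed firm. The first condition makes $N_0(A)$ strictly increasing. The remaining claims follow from Euler's identity $KR_K+NR_N=\theta R$ and the homogeneity of \eqref{eq:mr}.

(b) The function $\pi_j$ is a maximum of affine functions of prices, so it is convex and has the stated vector as a subgradient. This vector is continuous in prices by uniqueness and the bounds above, so it is the gradient. The first-order conditions recover prices from the plan. Thus no plan is optimal at two price vectors, and convexity is strict. An informed firm could copy the uninformed plan, but its unique optimum has the non-constant capital stock $K_1(A)=A^mK_1(1)$. Hence $\pi_1>\pi_0$.

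(c) Substitute $R_N=w$ into the second equation of \eqref{eq:mr} and apply the condition for capital. States with $A=0$ contribute zero to both $R_K$ and $q$.
\end{App-Proof}

At the prices $(\theta x,\theta(1-x))$, type $j$ earns the profit $(1-\theta)y_j(x)$. By Lemma \ref{lem:firm}, $y_j$ is strictly convex and continuously differentiable, and
\begin{equation}\label{eq:y}
y_j=x\,n_j+(1-x)\,k_j,\qquad y_j'=t\,(k_j-n_j),\qquad y_1>y_0\ge\mu .
\end{equation}
The last inequality holds because the constant plan $K=N=\mu$ earns $(1-\theta)\mu$. At $x=b$, the plan $K=N=A^m$ satisfies the informed firm's first-order conditions, so
\begin{equation}\label{eq:b}
k_1(b)=n_1(b)=y_1(b)=1,\qquad y_1'(b)=0 .
\end{equation}

\begin{lemma}\label{lem:eq}
Problem \eqref{eq:min} has a unique minimizer $x(\lambda)$. The equilibrium is unique and satisfies
\begin{equation}\label{eq:prices}
Y=M^{1-\theta},\qquad w=\theta Y x(\lambda),\qquad r=\theta Y\,(1-x(\lambda)),
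\end{equation}
with $x(1)=b$ and $M(1)=1$. Moreover:
\begin{itemize}
\item[(a)] $x(\lambda)$ is continuous. It is strictly increasing if $\sigma<1$, constant if $\sigma=1$, and strictly decreasing if $\sigma>1$.
\item[(b)] $\Delta(\lambda)\equiv y_1(x(\lambda))-y_0(x(\lambda))$ is positive, continuous and nonincreasing, and $M'=\Delta$. In particular, $Y$ is strictly increasing.
\end{itemize}
\end{lemma}

\begin{App-Proof}{Lemma \ref{lem:eq}}
Write prices as $(w,r)=\theta P\,(x,1-x)$. Markets clear if and only if $\lambda k_1+(1-\lambda)k_0$ and $\lambda n_1+(1-\lambda)n_0$ both equal $P^m$. By \eqref{eq:y}, this is equivalent to
\begin{equation}\label{eq:foc}
\lambda y_1'(x)+(1-\lambda)y_0'(x)=0
\end{equation}
together with $\lambda y_1(x)+(1-\lambda)y_0(x)=P^m$. Total income is then $P^{-t}P^m=P$.

The left side of \eqref{eq:foc} is continuous and strictly increasing in $x$. It has a zero if both $y_1'$ and $y_0'$ do, and $y_1'(b)=0$. For $y_0'$, fix $K_0=1$. Expected labor demand falls continuously from $\infty$ to $0$ in $w$, so it equals one at some wage. Setting $r=\E[R_K]$ makes this plan optimal, and thus $y_0'(w/(w+r))=0$. This proves existence, uniqueness and \eqref{eq:prices}. The values at $\lambda=1$ follow from \eqref{eq:b}.

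(a) The zero of \eqref{eq:foc} is continuous in $\lambda$ because the left side is continuous in $\lambda$ and strictly increasing in $x$. Let $\sigma<1$. Since $q$ is non-degenerate, Lemma \ref{lem:firm}(c) and Jensen's inequality give
\[
n_0/k_0=\E[q]<z^\sigma=n_1/k_1 .
\]
At $x(\lambda)$, a weighted average of these two ratios equals one. Hence $y_1'\le0\le y_0'$ there, with at least one strict inequality. Raising $\lambda$ thus makes the left side of \eqref{eq:foc} negative at the old solution, so the solution rises. For $\sigma>1$, all these inequalities are reversed. For $\sigma=1$, both ratios equal $z$, so $z=1$ and $x(\lambda)=b$.

(b) Positivity and continuity follow from \eqref{eq:y} and (a). For $\lambda<\lambda'$, using each minimizer in the other problem gives
\[
\Delta(\lambda')\le\frac{M(\lambda')-M(\lambda)}{\lambda'-\lambda}\le\Delta(\lambda),
\]
which proves the remaining claims.
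\end{App-Proof}

\begin{lemma}\label{lem:idle}
Let $w,r>0$ and $\phi\equiv F\bigl(\tfrac12\min\{w,r\}K_0^{1-\theta}\bigr)$. Then
\begin{itemize}
\item[(a)] $\pi_1-\pi_0\ge\phi\,rK_0/2$;
\item[(b)] $\phi/4\le1-2\,\E[q]+z^{2\sigma}$ whenever $\sigma\le\frac12$.
\end{itemize}
\end{lemma}

\begin{App-Proof}{Lemma \ref{lem:idle}}
Consider the event $A\le\frac12\min\{w,r\}K_0^{1-\theta}$, which has probability $\phi$. On it, \eqref{eq:bill} gives $N_0\le\frac12\max\{K_0,N_0\}$. Hence $q\le\frac12$, and revenue is at most $AK_0^\theta\le rK_0/2$.

(a) On this event, the uninformed firm loses at least $rK_0/2$, while the informed firm loses nothing. In every other state, the informed firm earns at least as much as the uninformed firm.

(b) We have $\phi/4\le\E[(1-q)^2]=1-2\,\E[q]+\E[q^2]$. Since $2\sigma\le1$, Jensen's inequality gives $\E[q^2]\le(\E[q^{1/\sigma}])^{2\sigma}=z^{2\sigma}$.
\end{App-Proof}

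\begin{App-Proof}{Proposition \ref{prop:prices}}
\Part{1}{Monotonicity.}
By Lemma \ref{lem:eq}, $Y$ is strictly increasing, $x$ is nondecreasing if $\sigma\le1$, and $1-x$ is nondecreasing if $\sigma\ge1$. The claim follows from \eqref{eq:prices}.

\Part{2}{The wage comparison.}
Let $s\equiv\sigma/m$. For every firm with $A>0$, the condition $R_N=w$ can be written as
\[
\Bigl(\frac{w(\lambda)}{w(1)}\Bigr)^{\sigma}N=(A^m)^{s}\,G^{1-s}.
\]
Comparing $u\mapsto u^s$ with its tangent at one shows that this quantity is at most $sA^m+(1-s)G$ if $s\le1$, and at least that if $s\ge1$. Both bounds on the left side also hold when $A=0$, since then $N=0$. Let $\bar G$ be the average of $G$ over all firms. Averaging yields
\[
\Bigl(\frac{w(\lambda)}{w(1)}\Bigr)^{\sigma}-1\ \le\ (s-1)(1-\bar G)\qquad\text{if }s\le1,
\]
and the reverse inequality if $s\ge1$. For $\lambda<1$, a positive mass of firms has $N\ne K$. Thus $G\le aK+bN$ and market clearing give $\bar G<1$, which proves the claim.

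\Part{3}{The limit of the rental rate.}
Let $\lambda=0$ and $\sigma\le\frac12$, so that $K_0=\E[q]=1$. From $y_0\ge\mu$ and $G(1,N)\le a^{1/\gamma}$,
\[
\E[A]\le Y(0)\le a^{\theta/\gamma}\,\E[A].
\]
Hence $Y(0)\to\E[A]$ as $\sigma\to0$, and it remains to show that $x(0)\to0$. Suppose that $x(0)\ge\varepsilon>0$ along a sequence $\sigma\to0$. Since $x(0)<b$, both prices are at least $\theta\min\{\varepsilon,a\}\E[A]$, so $\phi$ is bounded away from zero. But Lemma \ref{lem:idle}(b) gives $\phi/4\le(b/(a\varepsilon))^{2\sigma}-1\to0$, a contradiction.
\end{App-Proof}

\begin{App-Proof}{Proposition \ref{prop:profits}}
Aggregate profits are $(1-\theta)Y$. By Lemma \ref{lem:firm}(a) and \eqref{eq:prices},
\begin{equation}\label{eq:D}
D=(1-\theta)\,Y^{-t}\Delta=(1-\theta)\,M^{-\theta}\Delta .
\end{equation}
All claims now follow from Lemma \ref{lem:eq}(b).
\end{App-Proof}

\begin{App-Proof}{Proposition \ref{prop:seller}}
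\Part{1}{The provider's problem.}
By Proposition \ref{prop:profits}, each price determines exactly one share of buyers, and the highest price that attracts a share $\lambda>0$ is $D(\lambda)$. Hence $\lambda^*$ maximizes the continuous function $V$ on $[0,1]$, and an equilibrium exists.

\Part{2}{Intermediate elasticities.}
Note that $V=(1-\theta)Y-\pi_0$. If $\lambda^*<1$, then $V(\lambda^*)\ge V(1)$ and $Y(\lambda^*)<Y(1)$, so $\pi_0(\lambda^*)<\pi_0(1)$. Since profits fall with factor prices,
\begin{equation}\label{eq:some}
\lambda^*<1\quad\Longrightarrow\quad w(\lambda^*)>w(1)\ \text{ or }\ r(\lambda^*)>r(1).
\end{equation}
For $1\le\sigma\le m$, Proposition \ref{prop:prices} rules out both alternatives. Thus $\lambda^*=1$.

\Part{3}{Marginal profit at full coverage.}
From here on, $k_0$, $n_0$ and $y_0$ without an argument are evaluated at $x=b$. By \eqref{eq:y} and Lemma \ref{lem:firm}(c), $y_1'(x)=t\,k_1(x)\,[1-z(x)^\sigma]$ with $z(x)=b(1-x)/(ax)$. Since $k_1$ is continuous, $k_1(b)=z(b)=1$ and $z'(b)=-1/(ab)$,
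\[
y_1'(x)=(x-b)\Bigl(\frac{t\sigma}{ab}+o(1)\Bigr)\qquad\text{as }x\to b .
\]
Insert this into \eqref{eq:foc}, divide by $\lambda-1$, and let $\lambda\uparrow1$. This shows that the left derivative $x'(1)$ exists and equals $ab\,(k_0-n_0)/\sigma$. Because $y_1'(b)=0$,
\[
\Delta'(1)=-y_0'(b)\,x'(1)=-\frac{t\,ab}{\sigma}\,(k_0-n_0)^2 .
\]
By \eqref{eq:D}, $V=(1-\theta)\lambda M^{-\theta}\Delta$. Differentiating, with $M(1)=1$ and $M'=\Delta$, gives
\[
V'(1)=(1-\theta)\bigl[\Delta(1)-\theta\Delta(1)^2+\Delta'(1)\bigr],
\]
which is \eqref{eq:slope}. In particular, $V'(1)<0$, and hence $\lambda^*<1$, whenever
\begin{equation}\label{eq:test}
\sigma\,D(1)<\theta ab\,(k_0-n_0)^2 .
\end{equation}
I verify \eqref{eq:test} at both extremes. The relevant prices are $(\theta b,\theta a)$, at which $z=1$, $\phi=F(\delta k_0^{1-\theta})$, $y_0=ak_0+bn_0$, and $D(1)=(1-\theta)(1-y_0)<1$.

\Part{4}{Strong complements.}
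Let $\sigma<\sigma_L$. Lemma \ref{lem:idle}(b) gives $k_0-n_0\ge k_0\,\phi/8$. In particular, $k_0\ge n_0$, so $k_0\ge y_0\ge\mu$ and $\phi\ge F(\delta\,\E[A])$. The right side of \eqref{eq:test} is therefore at least $\sigma_L$, and the left side is less than $\sigma$.

\Part{5}{Strong substitutes.}
Let $\sigma>1$ and $\beta\equiv b^{t/(\sigma-1)}$. An uninformed firm can rent no capital and hire $N=\beta A^m/b$. This plan yields the revenue $\beta A^m$ at the cost $\theta\beta A^m$. Hence $y_0\ge\beta\ge1+\ln\beta$, which means that
\[
D(1)\le\frac{\theta\ln(1/b)}{\sigma-1}.
\]
As $\sigma\to\infty$, we thus have $D(1)\to0$ and $y_0\to1$. By Lemma \ref{lem:idle}(a), $k_0F(\delta k_0^{1-\theta})\to0$. This forces $k_0\to0$, because $k\mapsto kF(\delta k^{1-\theta})$ is positive and increasing on $(0,\infty)$ and does not depend on $\sigma$. Then $n_0=(y_0-ak_0)/b\to1/b$.

The right side of \eqref{eq:test} therefore converges to $\theta a/b$, while the limit superior of the left side is at most $\theta\ln(1/b)$. Since $\ln(1/b)<1/b-1=a/b$, condition \eqref{eq:test} holds for all $\sigma$ above some $\sigma_H>m$.
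\end{App-Proof}

\begin{App-Proof}{Corollary \ref{cor}}
At a price of zero every firm buys, since $D>0$. For $1\le\sigma\le m$, every firm also buys under monopoly. In the other two cases $\lambda^*<1$. By Proposition \ref{prop:prices}, monopoly then strictly lowers $w$ if $\sigma<\sigma_L$ and strictly lowers $r$ if $\sigma>\sigma_H$. By \eqref{eq:some}, it strictly raises the other price.
\end{App-Proof}

\end{document}
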